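# Short local algebras: the theorems of Ringel and Zhang by counting lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a finite-dimensional local algebra whose radical $J$ satisfies $J^3=0$. Ringel and Zhang have shown that, unless $A$ is self-injective, a non-projective reflexive module forces $2\le |J^2|<|J/J^2|$, and a non-projective Gorenstein-projective module forces $|J^2|=|J/J^2|-1$. They also described the minimal exact complexes of projective modules, and proved that non-projective semi-Gorenstein-projective modules have self-extensions. We give short, self-contained proofs of all five of their main theorems. We use neither the $\mho$-quiver, nor representations of Kronecker quivers, nor a preliminary study of the Betti numbers of the simple module.

2020 Mathematics Subject Classification: 16G10, 16E65, 13D07.

## 1. Introduction

### 1.1. The setting

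Throughout, $A$ is a finite-dimensional local algebra over a field $k$, with radical $J$, such that $A/J=k$ and $J^3=0$. As in [RZ], such an algebra is called *short*. We put $e=|J/J^2|$ and $a=|J^2|$, where $|M|$ is the length (that is, the dimension) of $M$.

Modules are finitely generated, and are left modules unless we say otherwise. The simple module is $S$. The kernel of a projective cover of $M$ is $\Omega M$, and $t(M)=|M/JM|$. If $J^2M=0$, we write $\mathbf{dim}\,M=(t(M),|JM|)$.

A module $M$ is *bipartite* if $\operatorname{soc}M=JM$. A non-zero module with $J^2M=0$ is *solid* if each of its endomorphisms acts on $\operatorname{soc}M$ as a scalar. A module is *stable* if it has no non-zero projective direct summand. We state the theorems for non-zero stable modules; these include the indecomposable non-projective modules considered in [RZ].

### 1.2. Duals and complexes

Let $M^*=\operatorname{Hom}(M,A)$. The module $M$ is *torsionless*, or *reflexive*, if the evaluation map $\phi_M\colon M\to M^{**}$ is injective, or bijective, respectively. A map $u\colon M\to P$ with $P$ projective is a *minimal left approximation* if $u^*\colon P^*\to M^*$ is a projective cover. Its cokernel is denoted by $\mho M$.

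One calls $M$ *semi-Gorenstein-projective* if $\operatorname{Ext}^i(M,A)=0$ for all $i\ge1$. One calls $M$ *$\infty$-torsionfree* if $M$ is reflexive and $M^*$ is semi-Gorenstein-projective. Modules with both properties are *Gorenstein-projective*. These are the standard reformulations of the definitions by the transpose and by complete resolutions, see [AB].

A map $d\colon P\to Q$ of projective modules is *minimal* if $d(P)\subseteq JQ$. A complex of projective modules is minimal if its differentials are.

### 1.3. Reflexive modules

The five theorems below are due to Ringel and Zhang, and carry the same numbers as in [RZ].

**Theorem 1.1.** *Suppose that $A$ is not self-injective and has a non-projective reflexive module. Then $2\le a\le e-1$, both ${}_AJ$ and $J_A$ are solid, and $\operatorname{soc}{}_AA=J^2=\operatorname{soc}A_A$.*

**Theorem 1.2.** *Suppose that $A$ is not self-injective. Let $M\ne0$ be stable and reflexive with $\operatorname{Ext}^1(M,A)=\operatorname{Ext}^2(M,A)=0$, and put $t=t(M)$. Then $2\le a=e-1$, and each of $\Omega^2M,\ \Omega M,\ M,\ \mho M,\ M^*$ has dimension vector $(t,at)$.*

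For Gorenstein-projective modules over commutative rings, these numerical restrictions go back to Yoshino [Y]. See also Huneke, Şega and Vraciu [HSV].

### 1.4. Exact complexes

**Theorem 1.3.** *Suppose that $A$ is not self-injective. Let $(P_i,\ d_i\colon P_i\to P_{i-1})_{i\in\mathbb Z}$ be a non-zero minimal exact complex of projective modules, and put $M_i=\operatorname{Im}d_i$ and $t_i=t(P_i)=t(M_i)$. Then $1\le a=e-1$, and there is $t$ such that $M_i$ is bipartite with $\mathbf{dim}\,M_i=(t,at)$ for all $i\ll0$. Moreover, one of the following holds.*

*Type I. Every $M_i$ is bipartite and has dimension vector $(t,at)$.*

*Type II. There is $v$ such that $\mathbf{dim}\,M_i=(t,at)$ for $i\le v$, the module $M_{v+1}$ is not bipartite, $t_{i+1}>t_i$ for $i\ge v$, and $|JM_i|<at_i$ for $i>v$.*

The commutative case was settled by Christensen and Veliche [CV], building on Lescot [L].

### 1.5. Semi-Gorenstein-projective modules and their duals

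**Theorem 1.4.** *Suppose that $A$ is not self-injective. Let $M\neq0$ be a stable module which is semi-Gorenstein-projective or $\infty$-torsionfree, and put $t=t(M)$. Then $2\le a=e-1$ and $\operatorname{soc}{}_AA=J^2=\operatorname{soc}A_A$. The following modules have dimension vector $(t,at)$:*

1. *all $\Omega^iM$ with $i\ge0$, if $M$ is semi-Gorenstein-projective and torsionless;*
2. *all $\mho^iM$ with $i\ge0$, if $M$ is $\infty$-torsionfree;*
3. *$M^*$, if $M$ is semi-Gorenstein-projective and reflexive, or if $M$ is $\infty$-torsionfree;*
4. *all of these, if $M$ is Gorenstein-projective.*

### 1.6. Self-extensions

**Theorem 1.5.** *Every non-projective semi-Gorenstein-projective module $M$ satisfies $\operatorname{Ext}^1(M,M)\ne0$. When $A$ is not self-injective, it satisfies $\operatorname{Ext}^i(M,M)\neq0$ for every $i\ge1$.*

The self-injective case is Hoshino's [H]. The theorem implies the Auslander–Reiten conjecture for $A$; for this consequence see also [HSV] and Xu [X]. Zhang and Zhou [ZZ] have recently proved the conjecture for all split algebras with radical cube zero, using the separated algebra. For local algebras, their theorem yields a self-extension in some degree at most $4$.

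### 1.7. Comparison with the earlier proofs

There are three simplifications.

(a) A stable reflexive module satisfies $|JM|=a\cdot t(M^*)$, and *we apply this formula to $M^*$ as well as to $M$*. In [RZ], the inequality $a<e$ requires the construction of an auxiliary surjection (Section 4.2, step (5)), and the top and socle of $M^*$ are computed separately (Proposition 6.1). The symmetry makes both arguments unnecessary. The formula itself is read off from a matrix, without the theory of $\mho$-paths.

(b) For Theorem 1.3, one has to exclude simple summands of $M_i$ for $i\ll0$. Both [CV] and [RZ] use the growth of the Betti numbers of $S$, which [RZ, Section 8] establishes by a case analysis on $(e,a)$. *We count indecomposable summands instead.* We also prove directly the fact on integer sequences which [RZ] quotes from [CV]. That fact needs $a\ge2$, and we supply an argument for $a=1$.

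(c) In [RZ], Theorem 1.5 rests on the representation theory of Kronecker quivers, including reflection functors. Here *one elementary estimate for $\operatorname{Ext}^1$* gives both the self-injective and the non-self-injective case.

We keep several ideas of [RZ]: the equality $\operatorname{soc}M=J^2P$ and its use for solidity (Section 4.2 there), the comparison of a sequence with its dual (Proposition 6.3), and the propagation of the inequality $|JM|<a\cdot t(M)$ (Lemma 7.3). All of this is proved below. We assume only textbook material, as in [ARS].

### 1.8. Outline

Section 2 contains two lemmas. Theorem 1.1 is proved in Section 3, and Theorems 1.2 and 1.4 in Section 4. Section 5 proves Theorem 1.3 and depends only on Section 2. Theorem 1.5 is proved in Section 6.

## 2. Kernels and syzygies

### 2.1. Conventions

The algebra $A^{\mathrm{op}}$ has the same invariants $e,a$ as $A$, and is self-injective if and only if $A$ is. Hence all our assertions also hold for right modules.

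Projective modules are free, and we write their elements as rows. A minimal map is then the right multiplication by a matrix with entries in $J$. Its dual is again minimal.

A module $M$ is stable if and only if every map $M\to A$ has image in $J$. So a stable submodule of a projective module $P$ lies in $JP$. Conversely, a submodule of $JP$ is annihilated by $J^2$, and is stable since its Loewy length is less than that of $A$. This applies to all syzygies. If $M$ is non-zero and stable, so is $\Omega M$.

A simple submodule of $M$ which is not contained in $JM$ splits off. Thus a module with $J^2M=0$ is bipartite if and only if $S$ is not a direct summand of it.

### 2.2. Two lemmas

**Lemma 2.1.** *Suppose that $A$ is not self-injective, and let $d\colon P\to Q$ be minimal. Then $J^2P\subseteq\operatorname{Ker}d$ and $|\operatorname{Ker}d|\ge2t(P)$. In particular, $\operatorname{Ker}d$ is not simple.*

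Proof. A matrix with entries in $J$ annihilates all rows with entries in $\operatorname{soc}A_A=\{c\mid cJ=0\}$. This socle contains $J^2$. If it were simple, then $A_A$ would embed into the indecomposable injective right module $\operatorname{Hom}_k(A,k)$, which has the same dimension, and $A$ would be self-injective. Hence $|\operatorname{soc}A_A|\ge2$. $\square$

**Lemma 2.2.** *If $J^2X=0$, then there is $w\ge0$ with*
$$\mathbf{dim}\,\Omega X=\bigl(e\,t(X)-|JX|+w,\ \ a\,t(X)-w\bigr).$$
*If $\Omega X$ is bipartite, then $w=0$.*

Proof. For a projective cover $P\to X$ we have $J^2P\subseteq\Omega X\subseteq JP$. Therefore $J\Omega X\subseteq J^2P\subseteq\operatorname{soc}\Omega X$. Put $w=|J^2P/J\Omega X|$, and note that $|J^2P|=a\,t(X)$ and $|\Omega X/J^2P|=e\,t(X)-|JX|$. $\square$

**Historical remark.** Lemma 2.2 is a form of [RZ, Lemma 5.4]. For commutative rings the computation is Lescot's [L].

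## 3. The radical of a reflexive module and the proof of Theorem 1.1

In Sections 3, 4 and 5, the algebra $A$ is not self-injective.

### 3.1. The length formula

If $M$ is stable and reflexive, so are its direct summands. So is $M^*$, since a projective summand of $M^*$ yields one of $M^{**}\simeq M$.

**Proposition 3.1.** *Let $M$ be stable and reflexive, with $t=t(M)$ and $z=t(M^*)$. A minimal left approximation identifies $M$ with a submodule of $JP$, where $P=A^z$, and $JM=\operatorname{soc}M=J^2P$. Consequently,*
$$\mathbf{dim}\,M=(t,az),\qquad \mathbf{dim}\,M^*=(z,at).$$

Proof. Dualize a minimal projective presentation of $M^*$. As $M\simeq M^{**}$, we get an exact sequence
$$0\to M\xrightarrow{\,u\,}P\xrightarrow{\,d\,}Q,$$
where $u$ is a minimal left approximation, $P=A^z$, and $d$ is minimal. By Lemma 2.1 and stability, $J^2P\subseteq M\subseteq JP$. Hence
$$JM\subseteq J^2P\subseteq\operatorname{soc}M.$$

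Lemma 2.1 also shows that $M$ is not simple. The same applies to every direct summand of $M$. So $M$ is bipartite, and the displayed inclusions are equalities. This gives the formula for $M$. The second formula is the first one applied to $M^*$. $\square$

### 3.2. Proof of Theorem 1.1

After removing projective summands, we have a stable reflexive module $M\neq0$. We use the notation of Proposition 3.1. Since $J^2P=\operatorname{soc}M\ne0$, we have $a,z\ge1$. Every map $f\colon M\to A$ extends to $P$, so it has the form
$$f(x_1,\dots,x_z)=x_1c_1+\dots+x_zc_z\qquad(c_j\in A).$$
Note that $c_j$ acts on $J^2$ as its residue class $\bar c_j\in k$.

(1) *We have $\operatorname{soc}{}_AA=J^2=\operatorname{soc}A_A$ and $a\ge2$.* A simple left ideal is the image of some $f\colon M\to A$. This map vanishes on $JM=J^2P$, so all $\bar c_j$ are zero. As $M\subseteq JP$, it follows that $f(M)\subseteq J^2$. Thus $\operatorname{soc}{}_AA=J^2$. Using $M^*$ we get $\operatorname{soc}A_A=J^2$, and this socle has length at least $2$ by the proof of Lemma 2.1.

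(2) *The modules ${}_AJ$ and $J_A$ are solid.* Given an endomorphism $\psi$ of ${}_AJ$, define $f\colon M\to A$ by $f(x_1,\dots,x_z)=\psi(x_1)$. For $x\in J^2=\operatorname{soc}{}_AJ$, the row $(x,0,\dots,0)$ lies in $M$, and so $\psi(x)=\bar c_1x$. For $J_A$, use $M^*$.

(3) *We have $a<e$.* Since $M$ is a factor module of $(A/J^2)^t$, we have $az=|JM|\le et$. Suppose that $az=et$. Then $M\simeq(A/J^2)^t$. Now $(A/J^2)^*\simeq\{c\mid J^2c=0\}=J_A$, so $z=et$ and $a=1$, contrary to (1).

Therefore $az<et$. The same inequality for $M^*$ reads $at<ez$. Adding the two, we obtain $a<e$. $\square$

## 4. A sequence and its dual: proof of Theorems 1.2 and 1.4

### 4.1. Two length counts

**Lemma 4.1.** *Let $Z$ be stable and torsionless with $\operatorname{Ext}^1(Z,A)=0$, and let $p\colon P\to Z$ be a projective cover. Then*
$$0\to Z^*\to P^*\to(\Omega Z)^*\to0$$
*is exact, $t((\Omega Z)^*)=t(Z)$, $\mho\Omega Z\simeq Z$, and $\Omega Z$ is reflexive.*

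Proof. The sequence is exact because $\operatorname{Ext}^1(Z,A)=0$. Since $Z$ is stable, $Z^*$ is mapped into $\operatorname{Hom}(P,J)=P^*J$. So $P^*\to(\Omega Z)^*$ is a projective cover, which gives the next two assertions.

Dualizing again identifies $(\Omega Z)^{**}$ with $\operatorname{Ker}p^{**}$. We have $p^{**}\phi_P=\phi_Zp$, where $\phi_P$ is bijective and $\phi_Z$ is injective. Hence $\phi_P$ maps $\Omega Z$ bijectively onto $\operatorname{Ker}p^{**}$. By naturality, this restriction is $\phi_{\Omega Z}$. $\square$

**Proposition 4.2.** *Let $Z\neq0$ be stable and reflexive with $\operatorname{Ext}^1(Z,A)=0$. Then*
$$t(\Omega Z)=t(Z^*)=\frac{e}{a+1}\,t(Z).$$

Proof. Put $x=t(\Omega Z)$, $y=t(Z)$, $z=t(Z^*)$. By Lemma 4.1 and Proposition 3.1,
$$
\begin{aligned}
|\Omega Z|&=x+ay, & |Z|&=y+az,\\
|(\Omega Z)^*|&=y+ax, & |Z^*|&=z+ay.
\end{aligned}
$$
In each row the two lengths add up to $|P|=|P^*|=(1+e+a)y$. Thus
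$$x+az=ey=ax+z.$$
Since $a\ne1$ by Theorem 1.1, we get $x=z$ and $(a+1)x=ey$. $\square$

### 4.2. Proof of Theorem 1.2

By Lemma 4.1, the modules $\Omega M$ and $\Omega^2M$ are reflexive, with
$$t((\Omega M)^*)=t,\qquad t((\Omega^2M)^*)=t(\Omega M).$$
Put $q=e/(a+1)$. Proposition 4.2, applied to $\Omega M$ and to $M$, gives
$$t=t((\Omega M)^*)=q\cdot t(\Omega M)=q^2t.$$
So $q=1$, that is, $a=e-1$. Also $a\ge2$ by Theorem 1.1.

The same relations now show that $t(X)=t(X^*)=t$ for $X=M,\ \Omega M,\ \Omega^2M$. By Proposition 3.1, these modules and their duals have dimension vector $(t,at)$.

Finally, $\mho M=P/M$, where $P=A^t$ and $JM=J^2P\subseteq M\subseteq JP$. Hence $\mathbf{dim}\,\mho M=(t,et-t)=(t,at)$. $\square$

### 4.3. Proof of Theorem 1.4

First, let $M$ be semi-Gorenstein-projective. Its syzygies are non-zero, stable, torsionless and semi-Gorenstein-projective. By Lemma 4.1, $\Omega^2M$ is reflexive. So Theorems 1.1 and 1.2 give the assertions about $A$.

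If $M$ is also torsionless, then for every $i\ge1$ the module $\Omega^iM$ is reflexive and $\mho\Omega^iM\simeq\Omega^{i-1}M$. By Theorem 1.2, the modules $\Omega^iM$ and $\Omega^{i-1}M$ have the same dimension vector, and it is a multiple of $(1,a)$. This proves (1). The first case of (3) is contained in Theorem 1.2.

Second, let $M$ be $\infty$-torsionfree, and put $N_i=\Omega^i(M^*)$ for $i\ge0$. These right modules are non-zero, stable, semi-Gorenstein-projective and, by Lemma 4.1, reflexive. The first part of the proof gives the assertions about $A$. It also shows that all $N_i$ and $N_i^*$ have one and the same dimension vector, a multiple of $(1,a)$. As $N_0^*\simeq M$, this vector is $(t,at)$.

For a projective cover $Q\to N_i$, Lemma 4.1 provides the exact sequence
$$0\to N_i^*\to Q^*\to N_{i+1}^*\to0.$$
Its first map is a minimal left approximation, since its dual is $Q\to N_i$. Thus $\mho^iM\simeq N_i^*$ for all $i\ge 0$. This proves (2) and the second case of (3).

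Assertion (4) follows from (1), (2) and (3). $\square$

## 5. Counting summands: proof of Theorem 1.3

Since the complex is minimal and exact, $P_i\to M_i$ is a projective cover, $M_{i+1}=\Omega M_i$, and all $M_i$ are stable. Thus $M_i=0$ if and only if $M_{i+1}=0$. It follows that all $t_i$ are positive.

### 5.1. The modules $M_i$ are bipartite for $i\ll0$

Let $n_i$ be the number of indecomposable summands in a direct decomposition of $M_i$. The operator $\Omega$ preserves direct sums and sends non-zero stable modules to non-zero modules. Hence $n_{i-1}\le n_i$, and there is $m$ such that $n_i$ is constant for $i\le m$.

For $i\le m$, every indecomposable summand of $M_i$ is therefore isomorphic to $\Omega X$ for some summand $X$ of $M_{i-1}$. Composing a projective cover of $X$ with the inclusion $X\subseteq JP_{i-2}$, we see that $\Omega X$ is the kernel of a minimal map. By Lemma 2.1, it is not simple. So $M_i$ is bipartite for $i\le m$.

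Lemma 2.2 now yields
$$|JM_i|=at_{i-1}\quad(i\le m),\qquad t_{i+1}=et_i-at_{i-1}\quad(i<m).\tag{$*$}$$
In particular $a\ge1$, because $JM_m=\operatorname{soc}M_m\ne0$.

### 5.2. The numbers $t_i$ are constant for $i\ll0$

We claim that $t_{i-1}\le t_i$ for $i\le m$.

If $a=1$, then $(*)$ and Lemma 2.1 give
$$t_i+t_{i-1}=|M_i|=|\operatorname{Ker}d_{i-1}|\ge2t_{i-1}.$$

If $a\ge2$, put $D_i=t_{i+1}t_{i-1}-t_i^2$ for $i<m$. As in Cassini's identity for the Fibonacci numbers, $(*)$ gives
$$D_i=(et_i-at_{i-1})t_{i-1}-t_i(et_{i-1}-at_{i-2})=aD_{i-1}.$$
So $D_i$ is divisible by every power of $a$, and must be zero. Hence $\lambda=t_i/t_{i-1}$ is independent of $i\le m$, and $\lambda^2-e\lambda+a=0$. A rational root of a monic integer polynomial is an integer. Since $\lambda>0$, we get $\lambda\ge1$, and the claim is proved.

The $t_i$ are positive integers, so they take a constant value $t$ for $i\ll0$. Then $(*)$ shows that $a=e-1$, and that $\mathbf{dim}\,M_i=(t,at)$ for $i\ll0$.

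### 5.3. The two types

Let $J^2X=0$. Since $e=a+1$ and $a\ge 1$, Lemma 2.2 shows:
$$|JX|<a\,t(X)\quad\Longrightarrow\quad t(\Omega X)>t(X)\ \text{ and }\ |J\Omega X|\le a\,t(X)<a\,t(\Omega X).\tag{$**$}$$
Thus the hypothesis of $(**)$ passes to all syzygies of $X$, and the numbers $t(\Omega^nX)$ increase strictly.

Suppose that $\mathbf{dim}\,M_i=(t,at)$ for all $i$. If $S$ were a summand of some $M_i$, then $t(\Omega^nS)\le t_{i+n}=t$ for all $n\ge0$. This contradicts $(**)$ for $X=S$. So the complex is of Type I.

Otherwise, there is a largest $v$ such that $\mathbf{dim}\,M_i=(t,at)$ for all $i\le v$. By Lemma 2.2, $\mathbf{dim}\,M_{v+1}=(t+w,at-w)$, and $w>0$ by the choice of $v$. Hence $M_{v+1}$ is not bipartite, $t_{v+1}>t_v$, and $(**)$ applies to $M_{v+1}$. So the complex is of Type II. $\square$

**Remark 5.1.** For $a\ge2$, the numerical conclusion of Section 5.2 is the result of the appendix of [CV]. For $a=1$, the recursion alone is not enough: it is satisfied by $\dots,21,8,3,1$ with $e=3$. Our use of the socle in this case parallels Lescot's observation [L] that, over a commutative ring, a socle larger than $J^2$ makes Betti numbers grow.

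## 6. Self-extensions: proof of Theorem 1.5

In this section $A$ may be self-injective.

### 6.1. An estimate

**Lemma 6.1.** *Let $X,Y$ be modules with $J^2Y=0$. Then*
$$\dim\operatorname{Ext}^1(X,Y)\ \ge\ t(\Omega X)\,|JY|-t(X)\,t(Y).$$
*The inequality is strict if $X=Y\neq0$.*

Proof. Let $p\colon P\to X$ be a projective cover. Then $\operatorname{Ext}^1(X,Y)$ is the cokernel of the restriction map
$$\rho\colon\operatorname{Hom}(P,Y)\to\operatorname{Hom}(\Omega X,Y).$$
The target contains $\operatorname{Hom}(\Omega X,JY)$, which has dimension $t(\Omega X)|JY|$ since $JY$ is semisimple.

As $\Omega X\subseteq JP$, the map $\rho$ vanishes on $\operatorname{Hom}(P,JY)$. This subspace has codimension $t(X)t(Y)$, which therefore bounds the rank of $\rho$. If $X=Y\ne0$, then $\rho$ also vanishes on $p\notin\operatorname{Hom}(P,JY)$, so the rank is smaller. $\square$

The lemma takes over the role of the Euler form of the Kronecker quiver. A similar count over $A/J^2$ appears in [RZ, Proposition A.4].

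### 6.2. Proof of Theorem 1.5

We may remove the projective summands of $M$, so let $M\ne0$ be stable. For any semi-Gorenstein-projective module $N$ and $i\ge1$, the long exact sequences give
$$\operatorname{Ext}^i(N,N)\simeq\operatorname{Ext}^{i+1}(N,\Omega N)\simeq\operatorname{Ext}^1(\Omega^iN,\Omega N).\tag{$\dagger$}$$

*Suppose that $A$ is not self-injective.* Put $t=t(\Omega M)$. By Theorem 1.4, applied to $\Omega M$, we have $a\ge2$ and $\mathbf{dim}\,\Omega^iM=(t,at)$ for all $i\ge1$. Now $(\dagger)$ and Lemma 6.1 show that
$$\dim\operatorname{Ext}^i(M,M)\ge(a-1)t^2>0\qquad\text{for all }i\ge1.$$

*Suppose that $A$ is self-injective.* The syzygies and cosyzygies of $M$ are non-zero stable modules $M_i$, for $i\in\mathbb Z$, with $M_0=M$ and $M_{i+1}\simeq\Omega M_i$. All of them are semi-Gorenstein-projective. By $(\dagger)$, the spaces $\operatorname{Ext}^1(M_i,M_i)$ are all isomorphic, so it suffices to find a non-zero one.

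Since $A$ has a non-projective module, $J\ne0$, and so $\operatorname{Ext}^1(S,S)\neq0$. Thus we are done if $S$ is a summand of some $M_i$.

Otherwise, all $M_i$ are bipartite. Put $t_i=t(M_i)$. Lemma 2.2 gives $|JM_i|=at_{i-1}$, and in particular $a\ge1$. Choose $i$ with $t_i$ minimal. By the strict form of Lemma 6.1,
$$\dim\operatorname{Ext}^1(M_i,M_i)>a\,t_{i+1}t_{i-1}-t_i^2\ge0.\qquad\square$$

## References

[AB] M. Auslander, M. Bridger. Stable module theory. Mem. Amer. Math. Soc. 94 (1969).

[ARS] M. Auslander, I. Reiten, S. O. Smalø. Representation Theory of Artin Algebras. Cambridge University Press (1995).

[CV] L. W. Christensen, O. Veliche. Acyclicity over local rings with radical cube zero. Illinois J. Math. 51 (2007), 1439–1454.

[H] M. Hoshino. Modules without self-extensions and Nakayama's conjecture. Arch. Math. 43 (1984), 493–500.

[HSV] C. Huneke, L. M. Şega, A. N. Vraciu. Vanishing of Ext and Tor over some Cohen–Macaulay local rings. Illinois J. Math. 48 (2004), 295–317.

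[L] J. Lescot. Asymptotic properties of Betti numbers of modules over certain rings. J. Pure Appl. Algebra 38 (1985), 287–298.

[RZ] C. M. Ringel, P. Zhang. Gorenstein-projective modules over short local algebras. J. London Math. Soc. 106 (2022). arXiv:1912.02081.

[X] D. Xu. A note on the Auslander–Reiten conjecture. Acta Math. Sin. (Engl. Ser.) 29 (2013).

[Y] Y. Yoshino. Modules of G-dimension zero over local rings with the cube of maximal ideal being zero. In: Commutative Algebra, Singularities and Computer Algebra (Sinaia, 2002). Kluwer (2003), 255–273.

[ZZ] X. Zhang, P. Zhou. The Auslander–Reiten conjecture for algebras with radical cube zero. arXiv:2609.08679 (2026).
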